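\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Fano Threefolds with Nef Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smooth complex Fano threefolds have nef diagonal: there are exactly nine families. The main case is the intersection of two quadrics in $\PP^5$, whose diagonal we prove to be nef. This answers a question of Suzuki and Watanabe in dimension three. The proof rests on a sharp inequality of Castelnuovo--Severi type for correspondences between two such threefolds, which also shows that every effective cycle on their product is nef. Prime Fano threefolds of genus $10$ have the same Hodge numbers, but their diagonal is never nef.
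\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $\Delta\subset X\times X$ be the diagonal. One says that $\Delta$ is \emph{nef} if
\[
\Delta\cdot Z\geq 0\qquad\text{for every $n$-dimensional subvariety } Z\subset X\times X.
\]
In other words, every effective self-correspondence of $X$ has nonnegative Lefschetz number. This holds for homogeneous varieties by Kleiman's transversality theorem.

Positivity of the diagonal was investigated by Lehmann and Ottem \cite{LO}, who observed for instance that varieties with the rational cohomology of projective space have nef diagonal. Suzuki and Watanabe \cite{SW} then proved that a smooth complete intersection with nef diagonal must be
\begin{itemize}\itemsep=0pt
\item[$(a)$] a projective space,
\item[$(b)$] a quadric, or
\item[$(c)$] an odd-dimensional intersection of two quadrics.
\end{itemize}
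The first two are homogeneous. Suzuki and Watanabe asked whether the varieties in $(c)$ have nef diagonal. In dimension $1$ these are elliptic curves, so the first open case is that of threefolds.

Two necessary conditions, used in \cite{LO,SW}, come from taking $Z$ to be the diagonal itself or a product. If $\Delta$ is nef, then
\begin{equation}\label{nec}
\chi_{\rm top}(X)=\Delta^2\geq 0,\qquad D\cdot C=\Delta\cdot (D\times C)\geq 0
\end{equation}
for all effective divisors $D$ and curves $C$. The threefolds in $(c)$ pass both tests, the first with equality. However, they have finite automorphism groups, and their tangent bundles are not nef.

\subsection{Results}
We settle the problem for all Fano threefolds.
\begin{itemize}\itemsep=0pt
\item[$(i)$] For correspondences between smooth intersections of two quadrics in $\PP^5$, we give a sharp bound for the action on $H^3$ in terms of degrees, see Theorem~\ref{main}. It follows that the diagonal of these threefolds is nef, see Corollary~\ref{nef}.
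\item[$(ii)$] We obtain a new necessary condition from rational curves of anticanonical degree $1$, see Lemma~\ref{obs}. It excludes the prime Fano threefolds of genus $10$, which also pass the tests~\eqref{nec}.
\item[$(iii)$] We show in Theorems~\ref{rk1} and~\ref{rk2} that a Fano threefold has nef diagonal if and only if it belongs to one of the families
\[
\PP^3,\quad Q,\quad V_4,\quad V_5,\quad V_{22},\quad W_{1,1},\quad W_{1,2},\quad \PP^1\times\PP^2,\quad \PP^1\times\PP^1\times\PP^1.
\]
\end{itemize}
Here $Q$ is the quadric, $V_4$ is an intersection of two quadrics, $V_5$ is the quintic del Pezzo threefold, $V_{22}$ is a prime Fano threefold of degree $22$, and $W_{a,b}$ is a smooth divisor of bidegree $(a,b)$ in $\PP^2\times\PP^2$. We do not answer the question of \cite{SW} in dimension $5$ or more, see Remark~\ref{higher}.

The idea of controlling a correspondence by the Hodge--Riemann relations is classical. For curves it gives the Castelnuovo--Severi inequality, and Serre \cite{Se} applied it to polarized endomorphisms. For general correspondences, related estimates hold up to a constant depending on the manifold, see for instance \cite{D}. Since $\Delta^2=0$ on $V_4\times V_4$, we cannot afford to lose any constant. The difficulty is that the relevant classes need not be primitive on the correspondence. We bound their nonprimitive parts by means of the holomorphic forms on the abelian surface of lines.

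\subsection{Applications}
Together with \cite{SW}, Corollary~\ref{nef} shows that a smooth three-dimensional complete intersection has nef diagonal exactly when it is $\PP^3$, $Q$ or $V_4$. We know of no earlier example of a Fano manifold with nef diagonal and nonzero odd cohomology.

The corollary gives more than nefness of the diagonal. Any two subvarieties of complementary dimension in $V_4\times V_4$ have nonnegative intersection number, just as on a homogeneous space. Moreover, if $\Gamma$ is the closure of the graph of a dominant rational map $V_4\dashrightarrow V_4$ of degree $d$, then
\[
\Delta\cdot\Gamma\geq \big(\sqrt d-1\big)^2.
\]

\subsection{Plan of the paper}
Section~\ref{secquad} treats intersections of two quadrics and contains the main argument. The other Fano threefolds of Picard rank $1$ are considered in Section~\ref{secrk1}, and those of higher Picard rank in Section~\ref{secrk2}.

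\section{Intersections of two quadrics}\label{secquad}

Let $X\subset\PP^5$ be a smooth complete intersection of two quadrics, with hyperplane class $h$, so that $\int_Xh^3=4$. Cohomology has complex coefficients unless otherwise indicated, and $i=\sqrt{-1}$. We have $\operatorname{Pic}X=\mathbb Zh$ and
\[
H^{2r}(X)=\mathbb Ch^r,\qquad H^1(X)=H^5(X)=0,\qquad h^{3,0}(X)=0,\qquad h^{2,1}(X)=2.
\]
In particular, $h$ annihilates $H^3(X)$. We equip $H^{2,1}(X)$ with the positive definite Hermitian form
\[
(\psi,\phi)\mapsto-\frac i4\int_X\psi\,\bar\phi.
\]

The geometric input is the classical theorem that the scheme $F\subset \operatorname{Gr}(2,6)$ of lines on $X$ is isomorphic to an abelian surface \cite{NR,R}. Let $\mathcal S$ be the tautological rank $2$ bundle on $F$, let $U\to F$ be the universal line, and let $e\colon U\to X$ be the evaluation map. The Pl\"ucker class $\sigma=c_1(\mathcal S^\vee)$ is ample. Hence there is a basis $\omega_1,\omega_2$ of $H^{1,0}(F)$, unique up to a unitary matrix, such that
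\[
\sigma=\theta_1+\theta_2,\qquad \theta_a=i\omega_a\bar\omega_a.
\]
We use the same letters for classes on $F$ or $X$ and for their pullbacks to $U$, and we put
\[
E=\tfrac14e_*\colon\ H^*(U)\to H^*(X).
\]

\begin{Lemma}\label{lines}
The map $e$ is finite and flat of degree $4$. In $H^*(U)$ we have
\begin{equation}\label{rel}
\sigma^2=2\theta_1\theta_2=2\big(\sigma h-h^2\big),\qquad \sigma^2h=\sigma h^2=2h^3.
\end{equation}
Furthermore,
\begin{equation}\label{push}
E(i\omega_a\bar\omega_b)=\delta_{ab}\,h,\qquad E(\theta_1\theta_2)=h^2.
\end{equation}
The classes
\begin{equation}\label{psi}
\psi_1=E(\omega_1\sigma)=E(\omega_1\theta_2),\qquad \psi_2=E(\omega_2\sigma)=E(\omega_2\theta_1)
\end{equation}
form an orthonormal basis of $H^{2,1}(X)$, and $e^*\psi_a=\omega_a(\sigma-h)$.
\end{Lemma}

\begin{proof}
The surface $F$ is the zero scheme of a section of $\big(\operatorname{Sym}^2\mathcal S^\vee\big)^{\oplus2}$. Its class in the Grassmannian is therefore $16\sigma^2c_2^2$, where $c_2=c_2(\mathcal S^\vee)$. Thus
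\[
\int_F\sigma^2=16\int_{\operatorname{Gr}(2,4)}\sigma^4=32,\qquad \int_Fc_2=16\int_{\operatorname{Gr}(2,3)}\sigma^2=16.
\]
It follows that $c_2=\sigma^2/2=\theta_1\theta_2$ on $F$. The relation $h^2-\sigma h+c_2=0$ on $U$ gives \eqref{rel}, together with $\int_Uh^3=16$. Hence $e$ has degree $4$.

The lines through a point $x\in X$ correspond to the common zeros of two quadratic forms on the plane of tangent directions at $x$. If there were infinitely many, $X$ would contain a surface of degree at most $2$, contradicting $\operatorname{Pic}X=\mathbb Zh$. So $e$ is finite, and it is flat because $U$ and $X$ are smooth.

On $F$ we have $i\omega_a\bar\omega_b\,\sigma=\delta_{ab}\,\theta_1\theta_2$. Consequently
\[
\int_Ui\omega_a\bar\omega_b\,h^2=\int_Fi\omega_a\bar\omega_b\,\sigma=16\,\delta_{ab},\qquad \int_U\theta_1\theta_2\,h=16,
\]
which proves \eqref{push}.

Every class in $H^{2,1}(U)$ is uniquely of the form $\alpha\sigma+\beta h$ with $\alpha,\beta\in H^{1,0}(F)$. Its product with $h$ is $(\alpha+\beta)\sigma h$, which vanishes only for $\beta=-\alpha$. Since $e^*$ is injective and $h^{2,1}(X)=2$, we obtain
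\[
e^*H^{2,1}(X)=H^{1,0}(F)\cdot(\sigma-h).
\]
Write $\omega_a(\sigma-h)=e^*\psi$. Applying $E$ and using $E(\omega_a)\in H^1(X)=0$, we find $\psi=\psi_a$. Finally,
\[
\int_Xi\psi_a\bar\psi_b=\frac14\int_Ui\omega_a\bar\omega_b\,\sigma(\sigma-h)=-4\,\delta_{ab},
\]
so the basis is orthonormal.
\end{proof}

Changing $\omega_1,\omega_2$ by a unitary matrix, we see that every orthonormal basis of $H^{2,1}(X)$ has the form \eqref{psi}.

Now let $X'\subset \PP^5$ be a second smooth intersection of two quadrics, possibly equal to $X$. Objects attached to $X'$ carry a prime. For an irreducible threefold $Z\subset X\times X'$, define
\begin{equation}\label{data}
d_r=\frac14\int_Zh^{3-r}h'^{\,r}\quad(0\leq r\leq3),\qquad M_{ab}=-\frac i4\int_Z\psi_a\bar\psi'_b\quad(1\leq a,b\leq 2).
\end{equation}
The singular values $s_1\geq s_2\geq0$ of the matrix $M$ do not depend on the orthonormal bases. The degrees $d_r$ are nonnegative and satisfy the Khovanskii--Teissier inequalities \cite[Section~1.6]{L}
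\begin{equation}\label{kt}
d_0d_2\leq d_1^2,\qquad d_1d_3\leq d_2^2,\qquad d_0d_3\leq d_1d_2.
\end{equation}
Our main estimate is the following.

\begin{Theorem}\label{main}
For every irreducible threefold $Z\subset X\times X'$, we have
\[
s_1\leq\sqrt{d_1d_2},\qquad s_1+s_2\leq\sqrt{d_1d_2}+\sqrt{d_0d_3}.
\]
\end{Theorem}

\begin{proof}
Choose the bases $\omega_a$ and $\omega'_a$ so that $M=\operatorname{diag}(s_1,s_2)$.

We first pass to a cover of $Z$ on which the four lines through a point can be labelled. The fibers of $e$ and $e'$ over the generic point of $Z$ are schemes of length $4$, and their points are defined over a finite extension of $\mathbb C(Z)$. Let $Y\to Z$ be a smooth projective model of this extension on which these points, listed with multiplicity, extend to morphisms
\[
g_1,\dots,g_4\colon\ Y\to U,\qquad g'_1,\dots,g'_4\colon\ Y\to U'.
\]
Let $f\colon Y\to X$ be the induced map. As $e$ is finite and flat, all components of $Y\times_XU$ dominate~$Y$. Hence the flat pullback of the graph of $f$ to $Y\times U$ is the sum of the graphs of the $g_j$. On cohomology, this says $f^*e_*=\sum_jg_j^*$.

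From now on we omit pullbacks from $X$ and $X'$ to $Y$, and we write $\alpha^{(j)}=g_j^*\alpha$ for $\alpha\in H^*(U)$. Then
\begin{equation}\label{avg}
\frac14\sum_{j=1}^4\alpha^{(j)}=E(\alpha),
\end{equation}
and similarly for $X'$. Thus averages over $j$ are computed by \eqref{push} and \eqref{psi}. For $\beta\in H^6(Y)$, set
\[
\langle\beta\rangle=\frac1{4\deg(Y/Z)}\int_Y\beta.
\]
With this normalization,
\begin{equation}\label{norms}
\big\langle h^{3-r}h'^{\,r}\big\rangle=d_r,\qquad \langle i\psi_a\bar\psi_a\rangle=-d_0,\qquad\langle i\psi'_a\bar\psi'_a\rangle=-d_3,\qquad\langle i\psi_a\bar\psi'_a\rangle=-s_a.
\end{equation}

For real $t$, consider the holomorphic $1$-form $\alpha=t\omega_1^{(j)}+\omega_1'^{(k)}$. We have $\big\langle i\alpha\bar\alpha\,\theta_2^{(j)}\theta_2'^{(k)}\big\rangle\geq0$. Averaging over all $j$ and $k$ gives
\[
d_1t^2-2s_1t+d_2\geq0.
\]
This proves the first inequality of the theorem. It also proves the second when $d_1d_2=0$, so we assume $d_1,d_2>0$.

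For a pair $\eta=(\eta_1,\eta_2)$ of holomorphic $1$-forms on $Y$, put $\tau=i\eta_1\bar\eta_1+i\eta_2\bar\eta_2$ and
\[
n_r=\big\langle\tau\,h^{2-r}h'^{\,r}\big\rangle\geq0,\qquad
\lambda=\re\sum_a\langle i\psi_a\bar\eta_a\,h'\rangle,\qquad \lambda'=\re\sum_a\langle i\psi'_a\bar\eta_a\,h\rangle.
\]

\begin{Claim}\label{claim}
For every pair $\eta$, we have
\begin{alignat}{2}
\lambda^2&\leq d_1n_1,&\qquad \lambda'^{\,2}&\leq d_2n_1,\label{first}\\
d_0\lambda^2&\leq\big(d_1^2-d_0d_2\big)n_0,&\qquad d_3\lambda'^{\,2}&\leq\big(d_2^2-d_1d_3\big)n_2.\label{second}
\end{alignat}
\end{Claim}

We postpone the proof of the claim and finish the argument. Let
\[
c=(d_2/d_1)^{1/4},\qquad\mu=\sqrt{d_1d_2}=c^2d_1=c^{-2}d_2.
\]
For a parameter $x>0$ to be chosen later, set
\[
L=xh+x^{-1}h',\qquad\phi_a=cx\,\psi_a-(cx)^{-1}\psi'_a.
\]
Since $h\psi_a=h'\psi_a'=0$, we have $L\phi_a=c\,h'\psi_a-c^{-1}h\psi'_a$.

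The class $L$ is the pullback of a K\"ahler class on $X\times X'$. It is represented by a semipositive form which is positive on a dense open subset of $Y$. Therefore $\langle i\alpha\bar\alpha L^2\rangle>0$ for each nonzero holomorphic $1$-form $\alpha$, and $L^2\colon H^{1,0}(Y)\to H^{3,2}(Y)$ is bijective. Define $\eta_a\in H^{1,0}(Y)$ by
\[
L^2\eta_a=L\phi_a.
\]
Then
\begin{equation}\label{hr}
\big\langle i\,(\phi_a-L\eta_a)\overline{(\phi_a-L\eta_a)}\big\rangle\leq0.
\end{equation}
Indeed, if $L$ is replaced by a nearby K\"ahler class on $Y$, keeping $\phi_a$ fixed, this is the Hodge--Riemann relation for the primitive $(2,1)$-class $\phi_a-L\eta_a$. By the bijectivity just noted, $\eta_a$ depends continuously on $L$, and we may pass to the limit.

Expanding \eqref{hr} by means of \eqref{norms} and summing over $a$, we obtain
\begin{equation}\label{expand}
2(s_1+s_2)\leq2c^2x^2d_0+2c^{-2}x^{-2}d_3+\big(2c\lambda-x^2n_0-n_1\big)+\big({-2}c^{-1}\lambda'-x^{-2}n_2-n_1\big).
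\end{equation}
To estimate the right-hand side, we change variables to
\[
p=\frac{d_0d_2}{d_1^2},\qquad p'=\frac{d_1d_3}{d_2^2},\qquad y=\frac{c^2x^2d_0}{\mu},\qquad y'=\frac{d_3}{c^2x^2\mu},\qquad \rho=\frac{\sqrt{d_0d_3}}{\mu}.
\]
Then $pp'=yy'=\rho^2$, and $0\leq p,p'\leq1$ by \eqref{kt}. Note also that $1-p+y>0$, because $y=0$ forces $p=0$. Likewise $1-p'+y'>0$. Claim~\ref{claim} gives
\[
(c\lambda)^2\leq\mu n_1,\qquad y(c\lambda)^2\leq\mu(1-p)x^2n_0.
\]
Multiplying the first inequality by $1-p$ and adding the second yields
\[
(c\lambda)^2\leq\frac{\mu(1-p)}{1-p+y}\big(x^2n_0+n_1\big),\qquad\text{hence}\qquad 2c\lambda-x^2n_0-n_1\leq\frac{\mu(1-p)}{1-p+y}.
\]
The last bracket in \eqref{expand} is treated in the same way. We arrive at
\begin{equation}\label{final}
\frac{2(s_1+s_2)}{\mu}\leq2y+2y'+\frac{1-p}{1-p+y}+\frac{1-p'}{1-p'+y'}.
\end{equation}

If $\rho=0$, then $d_0$ or $d_3$ vanishes. Letting $x$ tend to $\infty$ or $0$, we can make both $y$ and $y'$ tend to $0$. The two fractions in \eqref{final} are at most $1$, so $s_1+s_2\leq\mu$, as required.

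If $\rho>0$, choose $x$ so that $y=y'=\rho$. The function $z\mapsto z/(z+\rho)$ is increasing and concave for $z\geq0$, and the mean of $1-p$ and $1-p'$ is at most $1-\sqrt{pp'}=1-\rho$. The two fractions in \eqref{final} therefore add up to at most $2(1-\rho)$. We conclude that
\[
s_1+s_2\leq\mu(1+\rho)=\sqrt{d_1d_2}+\sqrt{d_0d_3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
By symmetry, it is enough to treat $\lambda$. For real $t$, consider the holomorphic $2$-forms
\[
\Phi_j=t\,\omega_1^{(j)}\omega_2^{(j)}+\eta_1\omega_2^{(j)}+\omega_1^{(j)}\eta_2.
\]
Since $h'$ is nef, $\langle\Phi_j\bar\Phi_jh'\rangle\geq0$. We expand using the identity $\alpha_1\alpha_2\bar\beta_1\bar\beta_2=(i\alpha_1\bar\beta_1)(i\alpha_2\bar\beta_2)$ for $1$-forms, and average over $j$. The terms involving both $\eta_1$ and $\eta_2$ disappear, because $E(\omega_1\bar\omega_2)=E(\omega_2\bar\omega_1)=0$. What remains is
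\[
\frac14\sum_j\Phi_j\bar\Phi_j=t^2h^2+2t\re\sum_ai\psi_a\bar\eta_a+\tau h.
\]
Thus $d_1t^2+2\lambda t+n_1\geq0$ for all $t$, which is \eqref{first}.

For \eqref{second}, we may assume $d_0>0$. We use the Hodge index theorem in the following form: if $N$ is nef, then the bilinear form $(\xi,\xi')\mapsto\langle N\xi\xi'\rangle$ on $H^{1,1}(Y,\mathbb R)$ has at most one positive eigenvalue. In particular, the form $\langle h\xi\xi'\rangle$ is negative semidefinite on
\[
V=\big\{\xi\in H^{1,1}(Y,\mathbb R)\colon\ \langle h^2\xi\rangle=0\big\}.
\]
On the real vector space $V\oplus H^{1,0}(Y)^{\oplus2}$, define the quadratic form
\[
q(\xi,\eta)=-\langle h\xi^2\rangle+2\re\sum_a\langle i\psi_a\bar\eta_a\,\xi\rangle+\langle\tau h^2\rangle.
\]
It suffices to prove $q\geq0$. Indeed, taking $\xi=t\big(h'-\frac{d_1}{d_0}h\big)$ and using $h\psi_a=0$, this gives
\[
\bigg(\frac{d_1^2}{d_0}-d_2\bigg)t^2+2\lambda t+n_0\geq0
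\]
for all real $t$, and \eqref{second} follows.

We begin by exhibiting vectors in the radical of $q$. Put $v=\sigma-2h\in H^2(U)$. From \eqref{rel}, the formula $e^*\psi_a=\omega_a(\sigma-h)$ and the vanishing $\omega_a\sigma^2=0$, we obtain on $U$ the identities
\begin{equation}\label{ids}
h^2v=0,\qquad\psi_av=-\omega_ah^2,\qquad\sum_ai\psi_a\bar\omega_a=hv,\qquad\sigma^2=2hv+2h^2.
\end{equation}
By the first of these, $v^{(j)}\in V$. Under the bilinear form associated with $q$, the pairing of the vector $w_j=\big(v^{(j)},\big(\omega_1^{(j)},\omega_2^{(j)}\big)\big)$ with an arbitrary $(\xi,\eta)$ equals
\[
\bigg({-\big\langle hv^{(j)}\xi\big\rangle}+\re\sum_a\big\langle i\psi_a\bar\omega_a^{(j)}\xi\big\rangle\bigg)+\re\sum_a\Big(\big\langle i\psi_a\bar\eta_av^{(j)}\big\rangle+\big\langle i\omega_a^{(j)}\bar\eta_ah^2\big\rangle\Big).
\]
The two brackets vanish by the third and second identities in \eqref{ids}. Hence $q(\xi,\eta)$ is unchanged when a linear combination of the $w_j$ is subtracted from $(\xi,\eta)$.

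Orthogonal projections onto subspaces exist for any semidefinite form. After such a subtraction, we may therefore assume $\big\langle hv^{(j)}\xi\big\rangle=0$ for all $j$. The last identity in \eqref{ids} then gives
\begin{equation}\label{orth}
\big\langle\big(\sigma^{(j)}\big)^2\xi\big\rangle=0,\qquad1\leq j\leq4.
\end{equation}

Now consider the forms $B_j(\zeta,\zeta')=\big\langle\sigma^{(j)}\zeta\zeta'\big\rangle$ on $H^{1,1}(Y,\mathbb R)$. As $\sigma^{(j)}$ is nef, $B_j$ has at most one positive eigenvalue. By \eqref{rel},
\[
B_j\big(\sigma^{(j)},\sigma^{(j)}\big)=0,\qquad B_j\big(\sigma^{(j)},h\big)=2d_0>0.
\]
So $\sigma^{(j)}$ and $h$ span a hyperbolic plane, whose orthogonal complement is negative semidefinite. It follows that $B_j$ is negative semidefinite on the orthogonal complement of $\sigma^{(j)}$.

Introduce the real $(1,1)$-classes
\[
\gamma_j=\sum_a\Big(i\omega_a^{(j)}\bar\eta_a+i\eta_a\bar\omega_a^{(j)}\Big).
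\]
Since $F$ is a surface and $i\omega_a\bar\omega_b\,\sigma=\delta_{ab}\,\theta_1\theta_2$, they satisfy
\[
\big(\sigma^{(j)}\big)^2\gamma_j=0,\qquad\sigma^{(j)}\gamma_j^2=-2\,\theta_1^{(j)}\theta_2^{(j)}\tau.
\]
By \eqref{orth}, the class $\xi-\gamma_j$ is $B_j$-orthogonal to $\sigma^{(j)}$, hence $B_j(\xi-\gamma_j,\xi-\gamma_j)\leq0$. Averaging over $j$ with \eqref{avg}, we find
\[
0\geq\frac14\sum_j\big\langle\sigma^{(j)}(\xi-\gamma_j)^2\big\rangle=2\langle h\xi^2\rangle-4\re\sum_a\langle i\psi_a\bar\eta_a\,\xi\rangle-2\langle\tau h^2\rangle=-2q(\xi,\eta).
\]
This proves the claim, and with it Theorem~\ref{main}.
\end{proof}

\subsection{Nef cycles on the product}
We now convert Theorem~\ref{main} into a statement about intersection numbers.

\begin{Corollary}\label{nef}
Let $X,X'\subset\PP^5$ be smooth complete intersections of two quadrics. Any two subvarieties of complementary dimension in $X\times X'$ have nonnegative intersection number. In particular, the diagonal of $X$ is nef. More precisely, every irreducible threefold $Z\subset X\times X$ satisfies
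\[
\Delta\cdot Z\geq\big(\sqrt{d_0}-\sqrt{d_3}\big)^2+\big(\sqrt{d_1}-\sqrt{d_2}\big)^2.
\]
\end{Corollary}

\begin{proof}
For $r\neq3$, the monomials in $h$ and $h'$ span $H^{2r}(X\times X')$. Pairing with complementary monomials shows that an effective class has nonnegative coefficients. This settles all dimensions other than $3$.

The space $H^{3,3}(X\times X')$ has a basis consisting of the classes
\[
\epsilon_r=\tfrac14h^{3-r}h'^{\,r},\qquad\kappa_{ab}=-\tfrac i4\psi_a\bar\psi'_b,\qquad\bar\kappa_{ab}.
\]
The only nonzero intersection numbers among them are $\epsilon_r\cdot\epsilon_{3-r}=1$ and $\kappa_{ab}\cdot\bar\kappa_{ab}=-1$. Let $Z$ and $\widetilde Z$ be irreducible threefolds, and mark the invariants \eqref{data} of the second one with a tilde. Then
\begin{equation}\label{inter}
Z\cdot\widetilde Z=\sum_{r=0}^3d_r\tilde d_{3-r}-2\re\tr\big(M\widetilde M^*\big).
\end{equation}
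By von Neumann's trace inequality, $\big|\tr\big(M\widetilde M^*\big)\big|\leq s_1\tilde s_1+s_2\tilde s_2$. Put $\mu=\sqrt{d_1d_2}$ and $\nu=\sqrt{d_0d_3}$, so that $\mu\geq\nu$ by \eqref{kt}. Applying Theorem~\ref{main} first to $Z$ and then to $\widetilde Z$, we get
\begin{align*}
s_1\tilde s_1+s_2\tilde s_2&=s_1(\tilde s_1-\tilde s_2)+(s_1+s_2)\tilde s_2\leq\mu\tilde s_1+\nu\tilde s_2\\
&=(\mu-\nu)\tilde s_1+\nu(\tilde s_1+\tilde s_2)\leq\mu\tilde\mu+\nu\tilde\nu.
\end{align*}
Substituting into \eqref{inter} gives
\[
Z\cdot\widetilde Z\geq\Big(\sqrt{d_0\tilde d_3}-\sqrt{d_3\tilde d_0}\Big)^2+\Big(\sqrt{d_1\tilde d_2}-\sqrt{d_2\tilde d_1}\Big)^2.
\]
For $\widetilde Z=\Delta$, all $\tilde d_r$ equal $1$.
\end{proof}

\begin{Example}
The diagonal has $d_r=1$ and $s_1=s_2=1$, so both inequalities of Theorem~\ref{main} are equalities.

There are many other extremal cycles. Let $D\subset F$ be an irreducible curve, and let $\iota$ be an involution $z\mapsto z_0-z$ of the abelian surface $F$. Consider the cycle on $X\times X$ swept out by the surfaces $\ell\times\iota(\ell)$, for $\ell\in D$. Lemma~\ref{lines} gives
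\[
d_0=d_3=0,\qquad d_1=d_2=\frac14\,\sigma\cdot D,\qquad M_{ab}=\frac14\int_Di\omega_a\bar\omega_b.
\]
Thus $s_1+s_2=\sqrt{d_1d_2}$, and by \eqref{inter} this cycle has intersection number zero with $\Delta$.
\end{Example}

\begin{Remark}\label{higher}
The dimension hypothesis enters in \eqref{hr}. On a threefold, the nonprimitive part of a $(2,1)$-class comes from a holomorphic $1$-form, to which Claim~\ref{claim} applies. For intersections of two quadrics of odd dimension $n\geq5$, one would also need to control the primitive components of degrees $3,5,\dots,n-2$. We have no such estimate.
\end{Remark}

\section{Other Fano threefolds of Picard rank one}\label{secrk1}

The Euler characteristic of a Fano threefold is $2+2b_2-2h^{1,2}$. By \eqref{nec}, a nef diagonal therefore requires
\begin{equation}\label{h12}
h^{1,2}\leq b_2+1.
\end{equation}
According to the classification of Iskovskikh \cite[Section~12.2]{IP}, the families with $b_2=1$ satisfying \eqref{h12} are
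\[
\PP^3,\ Q,\ V_5,\ V_{22}\quad\big(h^{1,2}=0\big),\qquad V_4,\ V_{18}\quad\big(h^{1,2}=2\big).
\]
Here $V_{18}$ denotes a prime Fano threefold of genus $10$. Its anticanonical class is very ample, generates the Picard group, and has degree $18$. To exclude it, we need a test finer than \eqref{nec}.

\subsection{An obstruction from rational curves}
We apply the incidence correspondence of a family of curves, a standard tool in the study of intermediate Jacobians \cite{CG,T}.

\begin{Lemma}\label{obs}
Let $X$ be a smooth projective threefold with nef diagonal, and let $B$ be a smooth connected projective curve. Let $P\subset X\times B$ be a smooth family of rational curves $\ell\subset X$ with $-K_X\cdot\ell=1$. Write $\Sigma$ for the pushforward of $[P]$ to $X$, and put $k=\Sigma\cdot\ell$. Then
\[
\Big(\big(c_2(X)-c_1(X)^2\big)\cdot\Sigma-2k\Big)^2\leq2\,b_3(X)\,k^2.
\]
\end{Lemma}

\begin{proof}
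Let $\pi\colon P\to B$ and $u\colon P\to X$ be the projections, and define the divisor class
\[
I=(\pi\times\pi)_*(u\times u)^*\Delta
\]
on $B\times B$. For each curve $D\subset B\times B$, the cycle $(u\times u)_*(\pi\times\pi)^*D$ is effective, and its intersection number with $\Delta$ is $I\cdot D$. Hence $I$ is nef, and $I^2\geq0$.

The correspondence $I$ is symmetric. It acts by $k$ on $H^0(B)$ and $H^2(B)$, and by
\[
A=\pi_*u^*u_*\pi^*
\]
on $H^1(B)$. The Lefschetz formula gives
\[
I\cdot\Delta_B=2k-\tr A,\qquad I^2=2k^2-\tr A^2.
\]
The map $A$ is a morphism of Hodge structures which is self-adjoint for the intersection form, so its eigenvalues are real. It factors through $H^3(X)$, so at most $b_3(X)$ of them are nonzero. By the Cauchy--Schwarz inequality,
\[
(I\cdot\Delta_B-2k)^2=(\tr A)^2\leq b_3(X)\tr A^2\leq2\,b_3(X)\,k^2.
\]

It remains to compute $I\cdot\Delta_B$. In $X\times X\times B$, the threefold $P\times_BP$ is the transverse intersection of the two pullbacks of $P$. Restricting its class to $\Delta\times B$ shows that $I\cdot\Delta_B$ is the self-intersection number of $P$ in $X\times B$. With $t=c_1(T_{P/B})$, the normal bundle of $P$ has total Chern class $u^*c(X)/(1+t)$. Therefore
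\[
I\cdot\Delta_B=\int_P\big(c_2(X)-c_1(X)\,t+t^2\big).
\]
On the ruled surface $P$ we have $t^2=0$. The class $2c_1(X)-t$ has degree zero on the fibers, so its square vanishes as well. These two relations give $c_1(X)\,t=c_1(X)^2$ on $P$. Thus $I\cdot\Delta_B=\big(c_2(X)-c_1(X)^2\big)\cdot\Sigma$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{rk1}
A Fano threefold of Picard rank $1$ has nef diagonal if and only if it is of type $\PP^3$, $Q$, $V_4$, $V_5$ or $V_{22}$.
\end{Theorem}

\begin{proof}
The varieties $\PP^3$, $Q$, $V_5$ and $V_{22}$ have the rational cohomology of $\PP^3$. As noted in \cite{LO}, this makes the diagonal nef. Indeed, if $H$ is ample, then $\Delta$ is a positive multiple of $\sum_rH^r\times H^{3-r}$, a sum of products of nef divisors. The case of $V_4$ is Corollary~\ref{nef}.

By \eqref{h12}, only $X=V_{18}$ is left. It contains a line $\ell$ by Shokurov's theorem \cite{Sh}. Since $\chi(N_{\ell/X})=1$, the Hilbert scheme of lines contains an irreducible projective curve. Let $B$ be the normalization of this curve. With $H=-K_X$, the corresponding family has $\Sigma=kH$ with $k>0$. We have
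\[
c_2(X)\cdot H=24,\qquad H^3=18,\qquad b_3(X)=4.
\]
If the diagonal were nef, Lemma~\ref{obs} would give $(6k-2k)^2\leq8k^2$, which is false.
\end{proof}

\section{Higher Picard rank}\label{secrk2}

By \eqref{nec}, every effective divisor on a variety with nef diagonal is nef. Such a variety has no divisorial extremal contraction. By the classification of Mori and Mukai \cite{MM1,MM2}, the Fano threefolds with $b_2\geq2$ and no divisorial extremal contraction form the eight families below. We follow the numbering of \cite{MM1}, in which the first entry is $b_2$.
\begin{center}
\begin{tabular}{llc}
family & description & $h^{1,2}$\\ \hline
2-2 & double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$ & 20\\
2-6 & $W_{2,2}$, or a double cover of $W_{1,1}$ with anticanonical branch divisor & 9\\
2-18 & double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$ & 2\\
2-24 & $W_{1,2}$ & 0\\
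2-32 & $W_{1,1}$ & 0\\
2-34 & $\PP^1\times\PP^2$ & 0\\
3-1 & double cover of $\PP^1\times\PP^1\times\PP^1$ branched in tridegree $(2,2,2)$ & 8\\
3-27 & $\PP^1\times\PP^1\times\PP^1$ & 0
\end{tabular}
\end{center}

\begin{Theorem}\label{rk2}
A Fano threefold of Picard rank at least $2$ has nef diagonal if and only if it is of type $W_{1,1}$, $W_{1,2}$, $\PP^1\times\PP^2$ or $\PP^1\times\PP^1\times\PP^1$.
\end{Theorem}

\begin{proof}
The families 2-2, 2-6 and 3-1 violate \eqref{h12}, while 2-32, 2-34 and 3-27 are homogeneous. In the two remaining cases, we denote by $H_1$ and $H_2$ the pullbacks of the hyperplane classes of the two factors.

On $X=W_{1,2}$ we have $H_1^3=H_2^3=0$, $H_1^2H_2=2$ and $H_1H_2^2=1$. The basis of $H^4(X)$ dual to $H_1$, $H_2$ is therefore $H_2^2$, $\frac12H_1^2$. There is no odd cohomology, so the class of $\Delta$ is the sum of
\[
1\times H_1H_2^2+H_1\times H_2^2+\tfrac12\,H_2\times H_1^2
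\]
and its transpose. All terms are products of nef divisors, hence $\Delta$ is nef.

A member $X$ of the family 2-18 has an equation
\[
w^2=q_0(z)\,x_0^2+q_1(z)\,x_0x_1+q_2(z)\,x_1^2,\qquad[x_0:x_1]\in\PP^1,\quad z\in\PP^2,
\]
for quadratic forms $q_0$, $q_1$, $q_2$. Here $H_1^2=H_2^3=0$, $H_1H_2^2=2$ and
\[
c(X)=(1+H_1)^2(1+H_2)^3\,\frac{1+H_1+H_2}{1+2H_1+2H_2}.
\]
Thus $c_1(X)=H_1+2H_2$ and $c_2(X)=5H_1H_2+2H_2^2$, which gives
\[
\big(c_2(X)-c_1(X)^2\big)\cdot H_2=2.
\]
Over the quartic $q_1^2=4q_0q_2$, the right-hand side of the equation of $X$ is the square of a linear form in $x_0$, $x_1$. Its square roots are parametrized by a curve which is finite over the quartic. Let $B$ be the normalization of a component of that curve. Setting $w$ equal to a square root defines a family of smooth rational curves $\ell$ over $B$, with
\[
H_1\cdot\ell=1,\qquad H_2\cdot\ell=0,\qquad-K_X\cdot\ell=1.
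\]
The surface they sweep out lies over a curve in $\PP^2$. So $\Sigma\cdot H_2^2=0$, and therefore $\Sigma=mH_2$ for some $m>0$. In particular $k=0$. If the diagonal were nef, Lemma~\ref{obs} would give $(2m)^2\leq0$, a contradiction.
\end{proof}

\end{document}
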